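\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\small

\title{\bf A short proof of the lower bound for the maximal number
of facets of a 0/1 polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize To each subset of $\{1,\ldots,m\}$ we assign two
explicit 0/1 vectors in ${\mathbb R}^{2m+2}$. A geometric sum and a
triangular matrix show that the convex hull of these vectors and the
origin has at least $m!$ facets. This proves the lower bound
$(cn/\log^2n)^{n/2}$ of Gatzouras, Giannopoulos and Markoulakis,
without the logarithm. The argument simplifies a construction of
Castillo and Ferroni. Two variants give a version with few vertices
and the bound $(n-\lceil 2\log_2n\rceil)!$.
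\end{abstract}

\section{Introduction}

This note gives a short proof that 0/1 polytopes, that is, polytopes
with all their vertices in $\{0,1\}^n$, can have superexponentially
many facets. With $f_{n-1}(P)$ standing for the number of facets of
$P$, the quantity of interest is
$$g(n):=\max\big\{f_{n-1}(P):\ P={\rm conv}(V),\
V\subseteq\{0,1\}^n,\ \dim P=n\big\}.\leqno (1.1)$$
The problem of estimating it goes back to Fukuda and Ziegler (see
\cite{KRSZ}, \cite{Z}). Fleiner, Kaibel and Rote \cite{FKR} showed
that $g(n)\leq 30(n-2)!$ for large $n$. The first superexponential
lower bound, $(cn/\log n)^{n/4}$, is due to B\'ar\'any and P\'or
\cite{BaPor}. Gatzouras, Giannopoulos and Markoulakis
\cite[Theorem 1.1]{GGM1} raised it to
$$g(n)\geq\left(\frac{cn}{\log^2n}\right)^{n/2}\leqno (1.2)$$
with an absolute constant $c>0$. They later removed one logarithm
\cite{GGM2}, and Friedland \cite{Fr} removed the other (see also
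\cite{BrPa}). All these proofs use random polytopes and large
deviation estimates. Recently, Castillo and Ferroni \cite{CF} found
an elementary construction which gives much more:
$$g(n)\geq\big(n-\lceil 2\log_2n\rceil-1\big)!\qquad (n\geq 10).
\leqno (1.3)$$
Theirs is the simplest earlier proof of (1.2) known to us. We give a
simpler one, for the log-free form of (1.2):

\begin{theorem} For every $n\geq 1$,
$$g(n)\geq\left(\frac{n}{40}\right)^{n/2}.\leqno (1.4)$$
\end{theorem}

\noindent For $n\geq 2$, this contains (1.2) with $c=(\log 2)^2/40$.

\smallskip

The underlying scheme is that of \cite{CF}. The vertices of $[0,1]^m$
with $k$ ones are lifted to a height $h_k$ which is strictly convex
in $k$. Each of the $m!$ maximal chains of subsets then spans a
facet, a fact familiar from the theory of submodular functions
\cite{E}, \cite{L}. The height is stored as a weighted sum of
auxiliary 0/1 coordinates, and some heights are stored in two ways so
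that the facets remain facets.

In \cite{CF} the heights are the triangular numbers, and the weights
are selected from them by a greedy recursion. One then needs an
induction showing that all heights can be stored, a growth estimate
for the weights (with the first twelve terms checked numerically),
and a rank computation in two stages. Our observation is that for the
heights $h_k=2^k$ the identity
$$2^k=1+(1+2+\cdots+2^{k-1})\leqno (1.5)$$
does all the work. Its two sides are the two ways of storing $h_k$,
it proves that the facet inequalities are valid, and the points it
places on each facet form a triangular matrix. The whole proof of
Theorem 1.1 consists of a standard criterion for facets (Lemma 2.1),
Lemma 3.1, and the first paragraph of Section 5.

The rest of the note shows that no strength is lost by this
simplification. In \cite[Theorem 1.2]{GGM1} it is proved that, for
some $a,b>0$, all large $n$ and all $N$ with
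$n^a\leq N\leq\exp(bn/\log n)$, some 0/1 polytope with at most $N$
vertices has at least $(\log N/(a\log n))^{n/2}$ facets. Splitting
the coordinates into blocks, we get this statement (with $a=2$ and
$b=1$) in a stronger form:

\begin{theorem} Let $n\geq 21$ and $n^2\leq N\leq\exp(n/\log n)$.
Some $n$-dimensional $0/1$ polytope $P\subseteq{\mathbb R}^n$ with at
most $N$ vertices satisfies
$$f_{n-1}(P)\geq\left(\frac{\log N}{40}\right)^{n}.\leqno (1.6)$$
\end{theorem}

\noindent Our polytopes are explicit, and we make no claim about the
random ones studied in \cite{GGM1}. Finally, if the heights are
allowed to decrease before they start doubling, ordinary binary
expansion gives (1.3), with an extra factor of order $n$:

\begin{theorem} For every $n\geq 18$,
$$g(n)\geq\big(n-\lceil 2\log_2n\rceil\big)!.\leqno (1.7)$$
\end{theorem}

\section{Preliminaries}

We put $[m]=\{1,\ldots,m\}$. A set $S$ has cardinality $|S|$ and
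indicator vector $\one_S$, and $\log$ is the natural logarithm. For a
permutation $\pi$ of $[m]$ and $0\leq k\leq m$, the $k$-th
{\it initial segment} of $\pi$ is $S_k=\{\pi(1),\ldots,\pi(k)\}$; in
particular, $S_0=\emptyset$.

Points are written as pairs $(x,y)$. The coordinates of $y$ are
numbered from $0$, and $e_0,e_1,\ldots$ are the corresponding unit
vectors. The height stored in $y$ is
$$w(y):=y_0+\sum_{j\geq 1}2^{j-1}y_j=y_0+y_1+2y_2+4y_3+\cdots .
\leqno (2.1)$$
In this notation, (1.5) reads
$$w(e_0+\cdots+e_k)=w(e_{k+1})=2^k\qquad (k\geq 0).\leqno (2.2)$$
Facets will be recognized by the following standard criterion.

\begin{lemma} Let $0\in V\subseteq\{0,1\}^n$ and $b>0$. Let $L$ be a
linear functional such that $L\leq b$ on $V$ and
$\{v\in V:L(v)=b\}$ contains a basis of ${\mathbb R}^n$. Then
$P={\rm conv}(V)$ has dimension $n$, and $P\cap\{L=b\}$ is a facet of
$P$. For fixed $b$, different such functionals give different facets.
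\end{lemma}

\noindent {\it Proof}. The basis spans an $(n-1)$-simplex in the face
$P\cap\{L=b\}$, and together with the origin it spans an $n$-simplex
in $P$. The facet determines $L$, since it contains a basis on which
$L$ equals $b$. $\hfill\Box$

\section{A facet for every permutation: the main lemma}

Fix $m\geq 1$. For $S\subseteq[m]$, define two 0/1 points of
${\mathbb R}^m\times{\mathbb R}^{m+2}$ by
$$u_S:=\big(\one_S,\ e_0+\cdots+e_{|S|}\big),\qquad
v_S:=\big(\one_S,\ e_{|S|+1}\big).\leqno (3.1)$$

\begin{lemma} The convex hull of the origin and the points $u_S,v_S$,
$S\subseteq[m]$, has dimension $2m+2$ and at least $m!$ facets.
\end{lemma}

\noindent {\it Proof}. For a permutation $\pi$ of $[m]$, let
$$L_\pi(x,y):=w(y)-\sum_{k=1}^m2^{k-1}x_{\pi(k)}.\leqno (3.2)$$
A sum of $|S|$ distinct numbers from $1,2,4,\ldots$ is at least
$2^{|S|}-1$. Hence, by (2.2),
$$L_\pi(u_S)=L_\pi(v_S)=2^{|S|}-\sum_{k:\,\pi(k)\in S}2^{k-1}\leq 1,
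\leqno (3.3)$$
with equality when $S$ is an initial segment of $\pi$. So $L_\pi=1$
at the $2m+2$ points
$$u_{S_0},\ v_{S_0},\ u_{S_1},\ v_{S_1},\ \ldots,\ u_{S_m},\ v_{S_m}.
\leqno (3.4)$$
Each of them has a $1$ in a coordinate where all the earlier ones
have a $0$. In order, these coordinates are
$$y_0,\ y_1,\ x_{\pi(1)},\ y_2,\ \ldots,\ x_{\pi(m)},\ y_{m+1}.$$
The points (3.4) therefore form a basis, and Lemma 2.1 applies to
each of the $m!$ distinct functionals $L_\pi$. $\hfill\Box$

\section{Saving vertices and saving coordinates}

The two lemmas of this Section are used only for Theorems 1.2 and
1.3. In the first, several blocks of $x$-coordinates share the same
$y$. As with the free sums used in \cite{KRSZ}, the numbers of
vertices add while the numbers of facets multiply.

\begin{lemma} Let $m\geq 3$ and $n\geq 2m+2$. There is an
$n$-dimensional $0/1$ polytope in ${\mathbb R}^n$ with at most
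$n2^{m+1}$ vertices and at least $(m/e)^{n-2m-1}$ facets.
\end{lemma}

\noindent {\it Proof}. We work in
${\mathbb R}^{n-m-2}\times{\mathbb R}^{m+2}$. Split $[n-m-2]$ into
$t\geq 1$ blocks of size $m$ and a last, possibly empty, block of
size less than $m$. Then $tm\geq n-2m-1$. Let $V$ consist of the
origin and the points (3.1) for all sets $S$ contained in a single
block. We have $|V|\leq 1+(t+1)2^{m+1}\leq n2^{m+1}$.

Choose an ordering of each block. Put $L(x,y)=w(y)-\sum_ic_ix_i$,
where $c_i=2^{k-1}$ if $i$ is the $k$-th element of its block. As in
(3.3), $L\leq 1$ on $V$, with equality at $u_S$ and $v_S$ whenever
$S$ is an initial segment of a block. Take the list (3.4) for the
first block. For each further block, append the points $u_S$ for its
nonempty initial segments $S$, in order of size. This gives $n$
points, each with a $1$ in a coordinate where the earlier ones
vanish, so they form a basis. By Lemma 2.1, the number of facets of
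${\rm conv}(V)$ is at least
$(m!)^t\geq(m/e)^{tm}\geq(m/e)^{n-2m-1}$. $\hfill\Box$

\medskip

In Lemma 3.1 the vector $y$ stores only powers of two, although it
has room for all the integers between them. We use this room to add
$x$-coordinates without enlarging $y$.

\begin{lemma} If $p,r\geq 1$ and $\binom{p}{2}<2^r$, then
$g(p+2r+1)\geq(p+r)!$.
\end{lemma}

\noindent {\it Proof}. Put $m=p+r$, and let $a_1<\cdots<a_m$ be the
$p$ integers $-(p-1),\ldots,0$ followed by the $r$ powers
$1,2,4,\ldots,2^{r-1}$. Set
$$b:=1+\binom{p}{2},\qquad h_k:=b+a_1+\cdots+a_k\quad(0\leq k\leq m).
\leqno (4.1)$$
Then $b=h_0\geq\cdots\geq h_p=1$, and $h_{p+j}=2^j$ for
$0\leq j\leq r$. Thus $1\leq h_k\leq 2^r$ for every $k$, and
$h_k=w(y)$ for some $y\in\{0,1\}^{r+1}$: take $y_0=1$ and let
$y_1,\ldots,y_r$ be the binary digits of $h_k-1$. The set
$$V:=\big\{(\one_S,y):\ S\subseteq[m],\ y\in\{0,1\}^{r+1},\
w(y)\leq h_{|S|}\big\}\leqno (4.2)$$
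lies in $\{0,1\}^{p+2r+1}$ and contains the origin. For a permutation
$\pi$ of $[m]$, put $L_\pi(x,y)=w(y)-\sum_ka_kx_{\pi(k)}$. Since the
$a_k$ increase, on $V$ we have
$$L_\pi(\one_S,y)\leq h_{|S|}-(a_1+\cdots+a_{|S|})=b.\leqno (4.3)$$
Equality holds on the set $T$ of all points $(\one_{S_k},y)\in V$
with $0\leq k\leq m$ and $w(y)=h_k$. By Lemma 2.1, it remains to show
that $T$ spans the whole space.

Suppose that $\langle\alpha,x\rangle+\langle\beta,y\rangle$ vanishes
on $T$. For $0\leq j<r$, (2.2) shows that $T$ contains both
$(\one_{S_{p+j}},e_{j+1})$ and $(\one_{S_{p+j}},e_0+\cdots+e_j)$.
Hence $\beta_{j+1}=\beta_0+\cdots+\beta_j$, which means that
$\langle\beta,y\rangle=\beta_0w(y)$ for all $y$. A point of $T$ with
$k=0$ now gives $\beta_0b=0$, so $\beta=0$. Since $T$ has a point for
every $k$, we get $\langle\alpha,\one_{S_k}\rangle=0$ for every $k$,
and so $\alpha=0$. $\hfill\Box$

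\section{Proof of the Theorems}

\noindent {\bf Proof of Theorem 1.1}: The claim is trivial for
$n\leq 3$. For $n\geq 4$ let $m=\lfloor n/2\rfloor-1$, so that $n$ is
$2m+2$ or $2m+3$. The polytope $P$ of Lemma 3.1, or the prism
$P\times[0,1]$ if $n$ is odd, shows that $g(n)\geq m!$. Since
$m^2\leq e^m$, $m\leq n/2\leq m+2$ and $m\geq n/5$, we obtain
$$g(n)\geq\left(\frac{m}{e}\right)^m\geq\frac{m^{m+2}}{e^{2m}}
\geq\left(\frac{m}{e^2}\right)^{n/2}
\geq\left(\frac{n}{40}\right)^{n/2},\leqno (5.1)$$
which is (1.4). $\hfill\Box$

\medskip

\noindent {\bf Proof of Theorem 1.2}: Let
$m=\lfloor\frac12\log N\rfloor$. Since
$\frac12\log N\geq\log n\geq 3$, we have $m\geq 3$ and
$$\tfrac38\log N\leq m\leq\frac{n}{2\log n}\leq\frac n6.
\leqno (5.2)$$
In particular $n\geq 2m+2$, so Lemma 4.1 provides a polytope $P$. It
has at most $n2^{m+1}\leq ne^m\leq n\sqrt N\leq N$ vertices. By
(5.2), $(m/e)^{2m+1}\leq n^{3m}\leq e^{3n/2}$. Therefore
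$$f_{n-1}(P)\geq\left(\frac me\right)^{n-2m-1}
\geq\left(\frac{m}{e^{5/2}}\right)^n
\geq\left(\frac{\log N}{40}\right)^n,\leqno (5.3)$$
which is (1.6). $\hfill\Box$

\medskip

\noindent {\bf Proof of Theorem 1.3}: Let
$r=\lceil 2\log_2n\rceil-1$ and $p=n-2r-1$. For $n\geq 18$ we have
$p>n-4\log_2n-1>0$, and $\binom p2<n^2/2\leq 2^r$. Lemma 4.2 gives
$g(n)\geq(p+r)!=(n-\lceil 2\log_2n\rceil)!$. $\hfill\Box$

\footnotesize

\begin{thebibliography}{99}

\bibitem{BaPor} I.\ B\'ar\'any and A.\ P\'or, {\it On 0-1 polytopes
with many facets}, Adv.\ Math.\ {\bf 161} (2001), 209--228.

\bibitem{BrPa} S.\ Brazitikos and M.\ Pafis, {\it Many facets in
random polytopes from product and log-concave measures},
arXiv:2608.26692 (2026).

\bibitem{CF} F.\ Castillo and L.\ Ferroni, {\it Almost factorial many
facets for 0/1-polytopes}, arXiv:2608.27247 (2026).

\bibitem{E} J.\ Edmonds, {\it Submodular functions, matroids, and
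certain polyhedra}, in Combinatorial Structures and their
Applications, Gordon and Breach (1970), 69--87.

\bibitem{FKR} T.\ Fleiner, V.\ Kaibel and G.\ Rote, {\it Upper bounds
on the maximal number of facets of 0/1-polytopes}, European J.\
Combin.\ {\bf 21} (2000), 121--130.

\bibitem{Fr} O.\ Friedland, {\it A log-free lower bound for the
number of facets of 0/1-polytopes}, arXiv:2608.17127 (2026).

\bibitem{GGM1} D.\ Gatzouras, A.\ Giannopoulos and N.\ Markoulakis,
{\it Lower bound for the maximal number of facets of a 0/1 polytope},
Discrete Comput.\ Geom.\ {\bf 34} (2005), 331--349;
arXiv:math/0406125.

\bibitem{GGM2} D.\ Gatzouras, A.\ Giannopoulos and N.\ Markoulakis,
{\it On the maximal number of facets of 0/1 polytopes}, in Geometric
Aspects of Functional Analysis, Lecture Notes in Math.\ {\bf 1910},
Springer (2007), 117--125.

\bibitem{KRSZ} U.\ H.\ Kortenkamp, J.\ Richter-Gebert, A.\
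Sarangarajan and G.\ M.\ Ziegler, {\it Extremal properties of
0/1-polytopes}, Discrete Comput.\ Geom.\ {\bf 17} (1997), 439--448.

\bibitem{L} L.\ Lov\'asz, {\it Submodular functions and convexity},
in Mathematical Programming: The State of the Art, Springer (1983),
235--257.

\bibitem{Z} G.\ M.\ Ziegler, {\it Lectures on 0/1-polytopes}, in
Polytopes -- Combinatorics and Computation, DMV Sem.\ {\bf 29},
Birkh\"auser (2000), 1--41.

\end{thebibliography}

\end{document}
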